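\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmcuts}{Theorem \ref{cuts}}
\newtheorem*{thmdecay}{Theorem \ref{decay}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{mod}
\newcommand{\CAR}{\operatorname{Cdim}_{\mathrm{AR}}}

\begin{document}

\title[Conformal dimension of John boundaries]{The Conformal Dimension of Planar John Boundaries: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Kinneberg proved that a uniformly perfect boundary of a John domain in $\hat{\C}$ has Ahlfors-regular conformal dimension 0 if it is uniformly disconnected, and 1 otherwise. We give a short proof. A circle can be rerouted along John arcs, and a rerouting with the fewest pieces approaches the boundary in only boundedly many places. Doing this for many concentric circles gives an explicit weight for the combinatorial modulus, with the optimal rate of decay. As in the original argument, the general criterion of M. Carrasco, S. Keith, and B. Kleiner then applies. We also supply a short proof of that criterion, which makes the paper self-contained.
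\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A domain $\Omega$ in the Riemann sphere $\hat{\C}$ is a John domain if one can travel from any of its points to a fixed base-point while moving away from $\partial\Omega$ at a linear rate. Quasi-disks have this property, and so do the Fatou components of semi-hyperbolic polynomials \cite{CJY}. The boundary of a John domain may branch, have inward cusps, or have uncountably many components, and its Hausdorff dimension may be close to 2.

Up to quasisymmetry, however, such a boundary is at most one-dimensional. This is expressed by the Ahlfors-regular conformal dimension $\CAR$, in the following theorem of K. Kinneberg.

\begin{theorem}[{\cite[Theorem 1.1]{Kin}}] \label{main}
Let $\Omega\subset\hat{\C}$ be a John domain whose boundary is uniformly perfect. Then $\CAR(\partial\Omega)=0$ if $\partial\Omega$ is uniformly disconnected, and $\CAR(\partial\Omega)=1$ otherwise.
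\end{theorem}

Our purpose is to give a simpler proof. The only earlier proof we know is the one in \cite{Kin}, and we keep its starting point. By a general theorem of Keith--Kleiner and Carrasco \cite{CP13}, it is enough to show that the discrete paths in $\partial\Omega$ that cross an annulus have small combinatorial $p$-modulus when $p>1$.

Kinneberg does this by bounding the number of disjoint crossing paths. He puts the paths in general position, resolves their intersections, orders the resulting arcs cyclically, and extracts a subfamily to which John arcs attach disjoint disks. Menger's theorem turns the bound into a small cut set, and so gives a discrete form of Carrasco's condition of uniformly well-spread cut points \cite{CP14}. That condition is then applied again, on nested annuli around each cut point, to estimate the modulus.

We instead construct the cut sets directly, and we can place one on any prescribed circle in the middle third of the annulus. The proof has two steps.

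\begin{theorem} \label{cuts}
Let $\Omega\subset\hat{\C}$ be an $L$-John domain with base-point $z_0$ and boundary $X$. Let $x\in X$, $0<r<\dist(z_0,X)/2$, and $0<\delta\leq r/(100L)$. For each $t\in[4r/3,5r/3]$ there is a set $K\subset\partial B(x,t)$ with $\#K\leq CL^2$ such that every discrete $\delta$-path in $X$ from $\cl{B}(x,r)$ to $X\setminus B(x,2r)$ has a point within distance $5L\delta$ of $K$. Here $C$ is an absolute constant.
\end{theorem}

Since $t$ is free, there are about $r/\delta$ disjoint cut sets in a single annulus. Giving them equal weight bounds the modulus $M_p(k)$, which is defined in Section \ref{defs} from nets at the scales $a^{-k}$.

\begin{theorem} \label{decay}
Let $X$ be the boundary of a John domain in $\hat{\C}$ with base-point $z_0$, and let $a>\max\{1,2/\dist(z_0,X)\}$. For each $p>1$, we have $M_p(k)=O(a^{-k(p-1)})$ as $k\to\infty$.
\end{theorem}

This is the rate of decay for a round circle; the bound in \cite{Kin} is $O(k^{1-p})$. Our argument needs no general position, no uncrossing of paths, no Menger theorem, and no second family of annuli. Its only topological tool is the winding number. Counting large disks at the ends of John arcs is an idea from \cite{Kin}. Replacing parts of a curve by detours through the domain is an idea from the removability theorems of Jones and Smirnov \cite{JS}; see also \cite{NY}. What we add is to take all detours at one scale and to choose a shortest essential cycle among them.

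Section \ref{defs} collects the background. Theorem \ref{cuts} is proved in Section \ref{cutsec}, and Theorems \ref{decay} and \ref{main} in Section \ref{Johnsec}. At that point the proof is complete, and the only result it has quoted is one half of the general theorem that \cite{Kin} also quotes. Section \ref{metricsec} is an optional supplement that proves this half from scratch.

\section{Definitions and background} \label{defs}

Let $(X,d)$ be a compact metric space. We always assume that $X$ has at least two points, as Theorem \ref{main} is trivial otherwise. Open and closed balls are written $B(x,r)$ and $\cl{B}(x,r)$. The space is \emph{doubling} if each ball is covered by a bounded number of balls of half the radius. It is \emph{uniformly perfect} if, for some $c\in(0,1)$, the set $\cl{B}(x,r)\setminus B(x,cr)$ is non-empty whenever $x\in X$ and $0<r\leq\diam X$. A \emph{discrete $\delta$-path} is a finite sequence whose consecutive terms are at distance at most $\delta$. The space is \emph{uniformly disconnected} if, for some $\e>0$, no two distinct points $x,y$ are the ends of a discrete $\e d(x,y)$-path.

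On $\hat{\C}$ we use the spherical length metric $|u-v|$, and $[u,v]$ denotes a shortest geodesic. Every subset of $\hat{\C}$ is doubling.

\begin{definition}
Let $L\geq1$. A domain $\Omega\subset\hat{\C}$ is an \emph{$L$-John domain} with base-point $z_0\in\Omega$ if each $z_1\in\Omega$ is joined to $z_0$ by an arc $\alpha\subset\Omega$, called a John arc, whose sub-arcs satisfy $\diam\alpha[z,z_1]\leq L\dist(z,\partial\Omega)$ for all $z\in\alpha$.
\end{definition}

We will only use the consequence
\begin{equation} \label{john}
|z-z_1|\leq L\dist(z,\partial\Omega)\qquad\text{for all } z\in\alpha.
\end{equation}

\subsection{Conformal dimension}
A homeomorphism $f\colon(X,d)\to(Y,d')$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if $d(x,y)\leq t\,d(x,z)$ always implies $d'(f(x),f(y))\leq\eta(t)\,d'(f(x),f(z))$. The inverse of such a map is again quasisymmetric. A space is \emph{Ahlfors $Q$-regular} if it carries a Borel measure that gives each ball of radius $r$, up to the diameter, a mass comparable to $r^Q$. Its Hausdorff dimension is then $Q$. The number $\CAR(X)$ is the infimum of those $Q>0$ for which $X$ is quasisymmetric to an Ahlfors $Q$-regular space.

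The following fact is classical (see \cite{DS}); we include the proof.

\begin{lemma} \label{small}
If $\CAR(X)<1$, then $X$ is uniformly disconnected.
\end{lemma}

\begin{proof}
Take an Ahlfors $Q$-regular metric $d'$ on $X$, with $Q<1$, such that the identity $(X,d')\to(X,d)$ is $\eta$-quasisymmetric. In the metric $d'$, an $R/(2n)$-separated subset of a ball of radius $R$ has at most $Cn^Q$ points. Fix an integer $n$ with $Cn^Q<n$.

Let $x_0,\ldots,x_\ell$ be any sequence with $R=d'(x_0,x_\ell)>0$. Some index $i$ has $d'(x_0,x_i)<R$ and $d'(x_i,x_{i+1})\geq R/(2n)$. Otherwise the sequence would visit each of the shells $\{jR/n\leq d'(x_0,\cdot)<(j+\frac12)R/n\}$, $0\leq j<n$, and give too many separated points. Both $x_0$ and $x_\ell$ are within $d'$-distance $2R$ of $x_i$, so $d(x_0,x_\ell)\leq2\eta(4n)\,d(x_i,x_{i+1})$. Thus any $\e<1/(2\eta(4n))$ works.
\end{proof}

\subsection{Combinatorial modulus}
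We use the notation of \cite{Kin}. Fix $a>1$ and $\lambda\geq32$. For $k\geq1$, choose a maximal $a^{-k}$-separated set $P_k\subset X$. It is the vertex set of a graph $G_k$, in which $u$ and $v$ are adjacent when $B(u,\lambda a^{-k})$ meets $B(v,\lambda a^{-k})$. A vertex path in $G_k$ is therefore a discrete $2\lambda a^{-k}$-path.

For $m\geq1$ and $x\in P_m$, let $\Gamma_k(x)$ consist of the vertex paths in $G_{m+k}$ from $B(x,a^{-m})$ to $X\setminus\cl{B}(x,2a^{-m})$. Call $\rho\colon P_{m+k}\to[0,\infty)$ \emph{admissible} if $\sum_{v\in\gamma}\rho(v)\geq1$ for all $\gamma\in\Gamma_k(x)$. For $p>0$, set
$$\Mod_p\Gamma_k(x)=\inf_{\rho\text{ admissible}}\ \sum_{v\in P_{m+k}}\rho(v)^p,
\qquad M_p(k)=\sup_{m\geq1}\ \sup_{x\in P_m}\Mod_p\Gamma_k(x).$$

\begin{theorem}[Keith--Kleiner, unpublished; Carrasco {\cite[Theorem 1.2]{CP13}}] \label{criterion}
Let $X$ be compact, doubling, and uniformly perfect, and let $p>0$. If $\liminf_{k\to\infty}M_p(k)=0$, then $\CAR(X)\leq p$.
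\end{theorem}

The full theorem says that $\CAR(X)$ equals the infimum of such $p$. We do not need the other inequality.

\section{Cut sets on circles} \label{cutsec}

All of the planar geometry in the paper is in this section, where balls are taken in $\hat{\C}$. We repeat the statement to be proved.

\begin{thmcuts}
Let $\Omega\subset\hat{\C}$ be an $L$-John domain with base-point $z_0$ and boundary $X$. Let $x\in X$, $0<r<\dist(z_0,X)/2$, and $0<\delta\leq r/(100L)$. For each $t\in[4r/3,5r/3]$ there is a set $K\subset\partial B(x,t)$ with $\#K\leq CL^2$ such that every discrete $\delta$-path in $X$ from $\cl{B}(x,r)$ to $X\setminus B(x,2r)$ has a point within distance $5L\delta$ of $K$. Here $C$ is an absolute constant.
\end{thmcuts}

\begin{proof}
Rotate the sphere so that $x=0$. Then $A=B(x,2r)\setminus\cl{B}(x,r)$ is a round annulus about $0$ in $\C$. Partition $A$ into $N=O(L^2)$ cells of diameter at most $r/(20L)$. Let $V$ be a finite set of at least three points that divides the circle $\partial B(x,t)$ into arcs of length at most $\delta$. Note that $B(v,r/3)\subset A$ for $v\in V$.

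\emph{Detours.} Call $v\in V$ \emph{near} if $\dist(v,X)\leq2\delta$. For each near $v$, choose $v'\in\Omega$ with $|v-v'|<3\delta$. Let $\alpha_v$ be the path that follows $[v,v']$ and then a John arc from $v'$ toward $z_0$, stopping at the first point $w_v$ with $|w_v-v'|=r/4$. This point exists because $|z_0-v'|>r/3-3\delta>r/4$. By \eqref{john}, we have $\dist(w_v,X)\geq r/(4L)$, and
\begin{equation} \label{tip}
z\in\alpha_v\ \text{ and }\ \dist(z,X)\leq\delta\quad\Longrightarrow\quad|z-v|\leq L\delta+3\delta\leq4L\delta.
\end{equation}
Define the \emph{color} of a near point $v$ to be the cell that contains $w_v$. Two near points $u,v$ of the same color are joined by the \emph{detour} $\alpha_u\cup[w_u,w_v]\cup\alpha_v$. It lies in $A$, because $3\delta+r/4+r/20<r/3$. Its middle segment $[w_u,w_v]$ stays at distance at least $r/(5L)>\delta$ from $X$.

\emph{A shortest cycle.} Form a graph on $V$ as follows. Join consecutive points by the circular arc between them, and join non-consecutive near points of the same color by their detour. Each cycle in this graph traces a closed curve in $A$, which need not be simple. Among the cycles with non-zero winding number about $0$, of which the circle itself is one, let $\sigma$ have the fewest edges.

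The cycle $\sigma$ has no chord. Indeed, a chord would split it into two shorter cycles whose winding numbers add up to that of $\sigma$. Among any four vertices of $\sigma$, two are not neighbors along $\sigma$, and if they had the same color they would span a chord. Hence $\sigma$ has at most three vertices of each color. Let $K$ be the set of near vertices of $\sigma$, so that $\#K\leq3N$.

\emph{The cut.} Take a discrete $\delta$-path as in the statement, and join its consecutive points by geodesic segments. Since $\sigma$ has non-zero winding number, it separates $\cl{B}(x,r)$ from $\hat{\C}\setminus B(x,2r)$. So one of the segments meets $\sigma$, at a point $z$. Some point $y\in X$ of the discrete path has $|y-z|\leq\delta$, and in particular $\dist(z,X)\leq\delta$.

If $z$ lies on a circular edge of $\sigma$, then the ends of that edge are within $\delta$ of $z$, so they are near and belong to $K$. If $z$ lies on a detour, then it is not on the middle segment, so $z\in\alpha_v$ for some $v\in K$ and \eqref{tip} applies. In both cases $\dist(z,K)\leq4L\delta$, and so $\dist(y,K)\leq5L\delta$.
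\end{proof}

\section{Conformal dimension of John boundaries} \label{Johnsec}

We now apply Theorem \ref{cuts} to as many concentric circles as will fit.

\begin{thmdecay}
Let $X$ be the boundary of a John domain in $\hat{\C}$ with base-point $z_0$, and let $a>\max\{1,2/\dist(z_0,X)\}$. For each $p>1$, we have $M_p(k)=O(a^{-k(p-1)})$ as $k\to\infty$.
\end{thmdecay}

\begin{proof}
Let $L$ be the John constant and suppose that $a^k\geq200\lambda L$. Given $m\geq1$ and $x\in P_m$, put
$$r=a^{-m},\qquad\delta=2\lambda a^{-m-k}\leq\frac{r}{100L},\qquad
n=\Big\lfloor\frac{r}{33L\delta}\Big\rfloor=\Big\lfloor\frac{a^k}{66\lambda L}\Big\rfloor.$$
For $1\leq j\leq n$, let $K_j$ be the set given by Theorem \ref{cuts} for the radius $t_j=4r/3+11L\delta j$, and let
$$S_j=\{v\in P_{m+k}:\dist(v,K_j)\leq5L\delta\}.$$
These sets are disjoint, because the radii differ by more than $10L\delta$. As $P_{m+k}$ is $\delta/(2\lambda)$-separated, $\#S_j\leq C'$ with $C'$ depending only on $L$ and $\lambda$. Every path in $\Gamma_k(x)$ meets every $S_j$. The weight equal to $1/n$ on $\bigcup_jS_j$ and to $0$ elsewhere is therefore admissible, and $M_p(k)\leq C'n^{1-p}$.
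\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $X=\partial\Omega$. Theorems \ref{decay} and \ref{criterion} give $\CAR(X)\leq1$. If $X$ is not uniformly disconnected, then equality holds by Lemma \ref{small}.

Suppose that $X$ is uniformly disconnected with constant $\e$. For $x\in P_m$, a path in $\Gamma_k(x)$ has steps of size at most $2\lambda a^{-m-k}$ and ends at distance at least $a^{-m}$ from each other. So, as noted in \cite{Kin}, all of these families are empty once $2\lambda a^{-k}\leq\e$. Then $M_p(k)=0$ for every $p>0$, and Theorem \ref{criterion} gives $\CAR(X)=0$.
\end{proof}

\begin{remark}
Theorem \ref{cuts} also recovers the discrete UWS property of $X$, with a constant depending only on $L$ \cite[Theorem 1.3]{Kin}. By \eqref{john} we have $\diam X\leq2L\dist(z_0,X)$, so every $r<\diam X/(4L)$ is allowed. The required cut set is a maximal $\delta$-separated subset of $\{y\in X:\dist(y,K)\leq5L\delta\}$, or of $X\cap B(x,r)$ if $\delta>r/(100L)$.
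\end{remark}

\section{A direct proof of the modulus criterion} \label{metricsec}

This section proves Theorem \ref{criterion} and is independent of the previous two. The general plan, which is to multiply admissible weights across scales and then measure distance by chains, is due to Keith--Laakso \cite{KL} and Carrasco \cite{CP13}; see also \cite{Mur, ESS}. Passing mass down through nets goes back to Vol'berg--Konyagin \cite{VK}, and was used for this problem by Murugan \cite{Mur}. In those constructions the weights have to be corrected so that neighboring points receive comparable values. We avoid the corrections by adding an exponential tail to each weight.

Let $X$ and $p$ be as in Theorem \ref{criterion}. Fix $k$ such that $M_p(k)<1/2$ and $\e=a^{-k}<1/(2\lambda)$. The constants implicit in $\lesssim$ and $\approx$ may depend on $X$, $p$, and $\e$, but not on points or scales. For $n\geq1$, put $r_n=\e^n$ and $V_n=P_{nk}$, and regard the sets $V_n$ as disjoint. For $x\in X$, choose $x_n\in V_n$ with $d(x,x_n)<r_n$. By doubling, $\#(V_n\cap B(x,jr_n))$ is bounded by a fixed polynomial in $j$, so
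\begin{equation} \label{sums}
1\lesssim\sum_{w\in V_n}e^{-d(x,w)/r_n}\leq\sum_{w\in V_n}e^{-d(x,w)/(2r_n)}\lesssim1.
\end{equation}

For $v\in V_n$, choose $\rho_v\colon V_{n+1}\to[0,1]$ admissible for $\Gamma_k(v)$ with $\sum_w\rho_v(w)^p<1/2$. A path in $\Gamma_k(v)$, stopped at its first exit from $\cl{B}(v,2r_n)$, lies in $B(v,3r_n)$. We may therefore assume that $\rho_v$ vanishes outside $B(v,3r_n)$.

Recall that a measure $\mu$ is doubling if $\mu(B(x,2r))\lesssim\mu(B(x,r))$.

\begin{lemma} \label{measure}
There are a doubling Borel probability measure $\mu$ on $X$ and numbers $\omega(v)>0$ such that, for all $n\geq1$, $v\in V_n$, and $w\in V_{n+1}$,
$$\omega(w)\geq\rho_v(w)^p\,\omega(v)\qquad\text{and}\qquad\omega(v)\approx\mu(B(v,r_n)).$$
\end{lemma}

\begin{proof}
For $v\in V_n$ and $w\in V_{n+1}$, let
$$T(v,w)=\rho_v(w)^p+c_v\,e^{-d(v,w)/r_{n+1}},$$
where $c_v$ is chosen so that $\sum_wT(v,w)=1$. By \eqref{sums}, $c_v\approx1$. The exponential is at least $e^{-3/\e}$ wherever $\rho_v\neq0$, so
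\begin{equation} \label{kernel}
T(v,w)\approx e^{-d(v,w)/r_{n+1}}.
\end{equation}
Let $Z_n\in V_n$ be the Markov chain with transition probabilities $T$ and with $Z_1$ uniform on $V_1$. Put $\omega(v)=\Prob(Z_n=v)$ for $v\in V_n$. Then $\omega(w)=\sum_v\omega(v)T(v,w)$, which gives the first assertion. Applying \eqref{kernel} to the terms of this sum also gives
\begin{equation} \label{harnack}
\omega(w)\lesssim e^{d(w,w')/r_n}\,\omega(w')\quad\text{for } w,w'\in V_n,
\qquad\omega(x_{n+1})\gtrsim\omega(x_n)\quad\text{for } x\in X.
\end{equation}
Only the last step of the chain is used here, so the constants do not grow with $n$.

By \eqref{sums} and \eqref{kernel}, there is $C\geq1$ with $\E[e^{2d(Z_j,Z_{j+1})/r_j}\mid Z_j]\leq C$ for all $j$. For $j\geq n$, Jensen's inequality then gives $\E[e^{2d(Z_j,Z_{j+1})/r_n}\mid Z_j]\leq C^{r_j/r_n}$. Since $\sum_{j\geq n}r_j\leq2r_n$, the Markov property yields
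$$\E\Big[\exp\Big(\frac{2}{r_n}\sum_{j\geq n}d(Z_j,Z_{j+1})\Big)\Bigm| Z_n\Big]\leq C^2.$$
Hence $Z_n$ converges almost surely to a point $Z\in X$, and
\begin{equation} \label{tail}
\Prob\big(d(Z,v)\geq tr_n\mid Z_n=v\big)\leq C^2e^{-2t}\qquad\text{for all real } t.
\end{equation}

Let $\mu$ be the law of $Z$. If $Z\in B(x,r_n)$, then $d(Z,v)\geq d(v,x_n)-2r_n$. So \eqref{tail}, \eqref{harnack}, and \eqref{sums} give
$$\mu(B(x,r_n))\lesssim\sum_{v\in V_n}\omega(v)\,e^{-2d(v,x_n)/r_n}\lesssim\omega(x_n).$$
For the reverse bound, fix $i$ so large that the right side of \eqref{tail} is at most $1/2$ for $t=\e^{-i}-1$. Given $Z_{n+i}=x_{n+i}$, the point $Z$ lies in $B(x,r_n)$ with probability at least $1/2$. Thus $\mu(B(x,r_n))\geq\omega(x_{n+i})/2\gtrsim\omega(x_n)$. We have shown that $\mu(B(x,r_n))\approx\omega(x_n)$, which contains the second assertion. Together with \eqref{harnack} and $\omega(x_1)\approx1$, it also shows that $\mu$ is doubling.
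\end{proof}

Write $g_x(r)=\mu(B(x,r))$, with $g_x(0)=0$.

\begin{lemma} \label{metric}
There is a metric $D$ on $X$ such that $D(x,y)^p\approx g_x(d(x,y))$.
\end{lemma}

\begin{proof}
Put $r(v)=r_n$ for $v\in V_n$. A \emph{chain} from $x$ to $y$ with \emph{slack} $s\geq0$ is a sequence $x=v_0,v_1,\ldots,v_\ell,v_{\ell+1}=y$, with $\ell\geq0$ and inner terms $v_1,\ldots,v_\ell\in\bigcup_nV_n$, such that
$$d(v_i,v_{i+1})\leq2r(v_i)+2r(v_{i+1})+s\qquad\text{for } 0\leq i\leq\ell.$$
Here $r(v_0)=r(v_{\ell+1})=0$. Its \emph{cost} is $\sum_{i=1}^\ell\omega(v_i)^{1/p}$. Let $D(x,y)$ be the smaller of $1$ and the infimal cost of a chain from $x$ to $y$ with slack $0$. Then $D$ is symmetric and vanishes on the diagonal. It satisfies the triangle inequality, since two chains can be concatenated and their common end dropped.

Let $x\neq y$. If $d(x,y)>r_1$, then $D(x,y)^p\leq1\lesssim g_x(d(x,y))$. If $r_{n+1}<d(x,y)\leq r_n$, then the chain $x,x_n,y$ gives $D(x,y)^p\leq\omega(x_n)\lesssim g_x(d(x,y))$.

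For the lower bound, call a chain an \emph{$n$-chain} if it has slack $10r_n$ and its inner terms lie in $V_1\cup\dots\cup V_n$. We claim that each $(n+1)$-chain can be turned into an $n$-chain with the same ends and no greater cost.

Consider a maximal run of consecutive inner terms in $V_{n+1}$. Its steps have size at most $14r_{n+1}$, so it is a vertex path in $G_{(n+1)k}$, up to repetitions. Choose $u\in V_n$ such that the run starts in $B(u,r_n)$. If the run stays in $\cl{B}(u,2r_n)$, delete it. Otherwise its initial block, up to and including the first term outside that ball, belongs to $\Gamma_k(u)$. By Lemma \ref{measure} and the admissibility of $\rho_u$, this block costs at least $\omega(u)^{1/p}$. Replace the block by the single term $u$, and treat the rest of the run in the same way. Do this for every maximal run.

It remains to check the slack. Let $z,z'$ be consecutive terms of the new sequence. Let $b$ be the last term of the block replaced by $z$, and $b'$ the first term of the block replaced by $z'$; for a term that was simply kept, take $b=z$ or $b'=z'$. Then $d(z,b)\leq3r_n$ and $d(z',b')\leq r_n$. In the old chain, $b$ and $b'$ are either consecutive or separated by one deleted block, of diameter at most $4r_n$. Hence
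$$d(z,z')\leq2r(b)+2r(b')+24r_{n+1}+8r_n\leq2r(z)+2r(z')+10r_n,$$
and the claim follows.

Now let $n\geq1$ be least with $10r_n<d(x,y)$, so that $r_n\approx d(x,y)$. A chain from $x$ to $y$ with slack $0$ is an $N$-chain for all large $N$, so the claim turns it into an $n$-chain of no greater cost. The latter has an inner term, because $d(x,y)>10r_n$. Its first inner term $v$ lies in some $V_j$ with $j\leq n$, and $d(x,v)\leq12r_j$. As $\mu$ is doubling,
$$g_x(d(x,y))\lesssim\mu(B(v,r_j))\approx\omega(v),$$
and $\omega(v)$ is at most the $p$th power of the cost. Since also $g_x\leq1$, we obtain $0<g_x(d(x,y))\lesssim D(x,y)^p$.
\end{proof}

The last step is the standard deformation of a metric by a doubling measure, due to David and Semmes; see \cite{DS} and \cite[Chapter 14]{Hei}.

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
Let $c$ be the constant of uniform perfectness. For $r\leq\diam X$, the set $B(x,r)\setminus B(x,cr/4)$ contains a ball of radius $cr/4$. Since $\mu$ is doubling, $g_x(cr/4)\leq\theta g_x(r)$ for a fixed $\theta<1$. Iterating this inequality and the doubling inequality, we find $\beta_1,\beta_2>0$ with
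$$(r/R)^{\beta_2}\lesssim g_x(r)/g_x(R)\lesssim(r/R)^{\beta_1}\qquad\text{for } 0<r\leq R\leq\diam X.$$
By Lemma \ref{metric}, the identity $(X,d)\to(X,D)$ is therefore quasisymmetric, with $\eta(t)$ a multiple of $\max\{t^{\beta_1/p},t^{\beta_2/p}\}$.

For $s>0$, let $E_s=\{y\in X:g_x(d(x,y))<s\}$. If $s>1$, then $E_s=X$. If $s\leq1$, then $r=\sup\{r':g_x(r')<s\}$ is positive and finite, and
$$B(x,r/2)\subset E_s\subset B(x,2r),\qquad g_x(r/2)<s\leq g_x(2r).$$
Thus $\mu(E_s)\approx\min\{s,1\}$ for all $s>0$. By Lemma \ref{metric}, the $D$-ball about $x$ of radius $R\leq1$ lies between two sets $E_s$ with $s\approx R^p$, so its measure is comparable to $R^p$. Hence $(X,D)$ is Ahlfors $p$-regular, and $\CAR(X)\leq p$.
\end{proof}

\end{document}
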